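\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
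\numberwithin{equation}{section}

\title{Horizontal decompositions of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all smooth, closed, oriented $4$-manifolds with a horizontal handlebody decomposition of genus one. Lisca and Parma had done so for Euler characteristic at most three. We also give a normal form for the decompositions themselves, and we show that there are only finitely many genus-one cobordisms between two given lens spaces, up to connected sums with $\pm\CP$ and $S^2\x S^2$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $X\co\del_-X\to\del_+X$ be a smooth, compact, connected, oriented $4$-dimensional cobordism with non-empty, connected ends. Lisca and Parma~\cite{LP1} proved that $X$ has a handlebody decomposition of a special kind, which they called horizontal, and they used such decompositions to embed rational homology balls in $\CP$. A horizontal decomposition has a genus, and in~\cite{LP1,LP2} they determined the closed $4$-manifolds with Euler characteristic $\chi\le 3$ having a decomposition of genus one. In this paper we remove the restriction on $\chi$, and we treat cobordisms with arbitrary ends as well.

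\begin{defn}[\cite{LP1}]\label{d:horizontal}
Consider a decomposition of $X$, relative to $\del_-X$, into $u$ $1$-handles, $\ell$ $2$-handles and $h$ $3$-handles. Let $L=L_1\cup\dots\cup L_\ell$ be the attaching link of the $2$-handles. The decomposition is \emph{horizontal of genus $g\ge1$}, or a \emph{$(g,u,\ell,h)$-decomposition}, if there are a Heegaard splitting
\[
\del_-X\cs u(S^1\x S^2)=H\cup(\Sigma_g\x[0,1])\cup H'
\]
and numbers $0<t_1<\dots<t_\ell<1$ such that $L_i=\ga_i\x\{t_i\}$ for an essential simple closed curve $\ga_i\subset\Sigma_g$, and the framing of $L_i$ is the surface framing minus $\de_i$, with $\de_i\in\{\pm1\}$. The link $L$ is then called horizontal too, and $X_L$ denotes the cobordism formed by the $2$-handles. A closed $4$-manifold is regarded as a cobordism $S^3\to S^3$ by removing two balls. A manifold \emph{has genus one} if it admits a horizontal decomposition of genus one.
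\end{defn}

We call a closed $4$-manifold \emph{standard} if it is a connected sum of copies of $\CP$, $\CPb$ and $S^2\x S^2$, the empty sum being $S^4$. Since $(S^2\x S^2)\cs\pm\CP\cong\CP\cs\CPb\cs\pm\CP$, each standard manifold has the form $a\CP\cs b\CPb$ or $c(S^2\x S^2)$. Let $B_{p,q}$ be the usual rational homology ball with boundary $L(p^2,pq-1)$. For $p\ge2$ let $D_p$ be the double of $B_{p,1}$, and set $D_1=S^4$. The manifold $D_p$ is a rational homology sphere with fundamental group $\Z/p\Z$, and is one of the manifolds studied by Pao~\cite{Pa}. Our main result is the following.

\begin{thm}\label{t:closed}
A smooth, closed, connected, oriented $4$-manifold has genus one if and only if it is orientation-preserving diffeomorphic to one of the following:
\begin{enumerate}
\item[(1)] $D_p\cs a\CP\cs b\CPb$, with $p\ge1$ and $a,b\ge0$;
\item[(2)] $D_p\cs c(S^2\x S^2)$, with $p\ge1$ and $c\ge1$;
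\item[(3)] $(S^1\x S^3)\cs a\CP\cs b\CPb$, with $a,b\ge0$.
\end{enumerate}
It has a $(1,u,\ell,0)$-decomposition for some $u$ and $\ell$ if and only if it is standard.
\end{thm}

The case $h=0$, $\chi\le3$ is~\cite[Theorem~1.7]{LP1}, and the case $h=1$, $\chi\le3$ is~\cite[Theorem~1.1]{LP2}. Those results concern decompositions with at most three $2$-handles. Inspecting the list we obtain:

\begin{cor}\label{c:exotic}
A closed $4$-manifold of genus one is determined up to diffeomorphism by its fundamental group and its intersection form. A closed, simply connected $4$-manifold which is not standard, such as the $K3$ surface or any exotic copy of a standard manifold, has no horizontal decomposition of genus one.
\end{cor}

Theorem~\ref{t:closed} rests on a description of the decompositions. Write $T=\Sigma_1$. A \emph{slope} is an isotopy class of unoriented essential simple closed curves on $T$, and $\De(v,w)=|v\cdot w|$ is the intersection number of two slopes. Let $\tau_\ga$ be the positive Dehn twist along $\ga$. Following~\cite{LP1}, the \emph{factorization} and the \emph{monodromy} of a horizontal link $L$ are
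\[
F_L=(\tau_{\ga_\ell}^{\de_\ell},\dots,\tau_{\ga_1}^{\de_1})
\qquad\text{and}\qquad
m_L=\tau_{\ga_\ell}^{\de_\ell}\cdots\tau_{\ga_1}^{\de_1}.
\]
If $\al$ and $\be$ are the meridians of $H$ and $H'$, the two ends of $X_L$ have Heegaard diagrams $(\al,\be)$ and $(m_L(\al),\be)$~\cite[Lemma~3.1]{LP1}. A \emph{Hurwitz move} replaces two adjacent entries $(\phi,\psi)$ of a factorization with $(\phi\psi\phi^{-1},\phi)$ or $(\psi,\psi^{-1}\phi\psi)$. Hurwitz moves are realized by handle slides, so they do not change $X_L$~\cite[Proposition~4.6]{LP1}.

After adding at most two cancelling pairs of handles, a genus-one decomposition of a closed manifold has type $(1,1,\ell,1)$; see Section~\ref{ss:closed-last}. In that case $\al$ and $\be$ are the same slope $\la$, and $m_L(\la)=\la$.

\begin{thm}\label{t:normal}
Let $F=(\tau_{\ga_\ell}^{\de_\ell},\dots,\tau_{\ga_1}^{\de_1})$, with $\de_i\in\{\pm1\}$, be a factorization whose product fixes the slope $\la$. Then $F$ is Hurwitz equivalent to a concatenation $(F_2,F_1,F_0)$ of three possibly empty factorizations, where:
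\begin{itemize}
\item $F_0$ consists of twists $\tau_\la^{\pm1}$;
\item $F_1$ consists of twists $\tau_\ga^{\pm1}$ with $\De(\ga,\la)=1$;
\item $F_2=(\tau_{c_r},\tau_{c_r}^{-1},\dots,\tau_{c_1},\tau_{c_1}^{-1})$ for some slopes $c_j\ne\la$.
\end{itemize}
\end{thm}

We shall see that $F_1$ describes a manifold with a torus action, $F_0$ contributes summands $\pm\CP$, and $F_2$ contributes surgeries on circles.

The method also applies to cobordisms with other ends. In this paper, $S^3$ and $S^1\x S^2$ are not counted as lens spaces.

\begin{thm}\label{t:boundary}
Let $Y_-$ and $Y_+$ be closed, connected, oriented $3$-manifolds, at least one of which is a lens space. There is a finite set $\mathcal W$ of cobordisms $Y_-\to Y_+$ such that every cobordism $Y_-\to Y_+$ of genus one is diffeomorphic to $W\cs N$, with $W\in\mathcal W$ and $N$ standard. In particular, only finitely many such cobordisms have a given Euler characteristic.
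\end{thm}

\begin{rmk}\label{r:allcases}
Theorems~\ref{t:closed} and~\ref{t:boundary} together cover all cobordisms of genus one. If neither end is a lens space, then each end is $S^3$ or $S^1\x S^2$, and the cobordism is obtained from a manifold of Theorem~\ref{t:closed} by removing balls or neighborhoods of circles. The manifolds $D_p$ show that finiteness fails for $Y_\pm=S^3$.
\end{rmk}

We briefly review related work. The proofs in~\cite{LP1,LP2} follow an idea of Auroux~\cite{Au} and use descent on the solutions of Diophantine equations in two or three variables. Etnyre, Min, Piccirillo and Roy~\cite{EMPR} applied the resulting classification to symplectic handlebodies, and Golla and Owens~\cite{GO} extended the resulting families of embeddings.

When all the twists are positive, Theorem~\ref{t:normal} is due to Hayano~\cite{Ha}; see also Baykur and Kamada~\cite{BK}, and the application by Behrens, Cavalcanti and Klaasse~\cite{BCK}. Factorizations of the identity were studied by Moishezon and Livn\'e~\cite{Mo} for positive twists, and by Matsumoto~\cite{Ma} for twists of both signs. Here we need both signs together with a nontrivial product. The general plan of minimizing a complexity under Hurwitz moves goes back to~\cite{Mo}. Our way of cutting a $4$-manifold into a piece with a torus action and some rational balls is a smooth version of constructions from almost toric geometry~\cite{Sy} and algebraic geometry~\cite{HP,Pe}. The link between torus actions and loops in the Farey graph comes from Orlik and Raymond~\cite{OR}; see also~\cite{IKLM}.

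The new ingredient is Proposition~\ref{p:tight}. We turn a factorization into a closed polygon of slopes, and we measure its complexity by counting edges of the Farey tessellation rather than intersection points. Each twist of positive complexity determines an edge crossed by the polygon. If the complexity is minimal and no two twists cancel, the polygon cannot cross that edge back.

Some questions remain. The normal form of Theorem~\ref{t:normal} is not unique, and we do not determine when two normal forms are Hurwitz equivalent. Nor do we find a minimal set $\mathcal W$ in Theorem~\ref{t:boundary}. In view of Corollary~\ref{c:exotic}, it would be interesting to know whether there are closed, simply connected exotic pairs with decompositions of genus two.

Theorem~\ref{t:normal} is proved in Section~\ref{s:normal}, Theorem~\ref{t:closed} in Section~\ref{s:closed} and Theorem~\ref{t:boundary} in Section~\ref{s:boundary}.

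\section{Proof of Theorem~\ref{t:normal}}\label{s:normal}

In Section~\ref{ss:farey} we collect some facts on the Farey tessellation. In Section~\ref{ss:polygons} we prove the main estimate, in the generality required by Section~\ref{s:boundary}. In Section~\ref{ss:normal-last} we apply it to factorizations.

\subsection{First step}\label{ss:farey}

A basis of $H_1(T;\Z)$ identifies the set of slopes with $\Q\cup\{\infty\}$, a subset of the boundary of the hyperbolic plane. The geodesics joining slopes $v,w$ with $\De(v,w)=1$ are the \emph{edges} of the Farey tessellation. The mapping class group $SL_2(\Z)$ preserves the tessellation and acts transitively on slopes and on triangles. The twist $\tau_\infty$ acts on $\Q$ as a translation of length one.

There are two kinds of edges. The \emph{vertical} ones are $\{m,\infty\}$, $m\in\Z$. Each of the others joins the endpoints of a \emph{Farey interval}. These are the intervals obtained from the intervals $[m,m+1]$ by repeatedly subdividing $[a/b,a'/b']$ at its mediant $(a+a')/(b+b')$.

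An edge $e$ \emph{separates} two slopes if they lie in different open arcs of the boundary circle determined by the endpoints of $e$. Let $\cS(v,w)$ be the set of edges separating $v$ and $w$, and put
\[
d(v,w)=|\cS(v,w)|.
\]
The function $d$ is symmetric and $SL_2(\Z)$-invariant. For $y,z\in\Q$, let $n(y,z)$ be the number of integers strictly between $y$ and $z$.

\begin{lemma}\label{l:farey}
The following hold.
\begin{enumerate}
\item[(1)] $d(v,w)\le\De(v,w)\le2^{d(v,w)}$, and $d(v,w)=0$ if and only if $\De(v,w)\le1$.
\item[(2)] For $y,z\in\Q$ we have
\[
d(y,z)\le d(\infty,y)+d(\infty,z)+n(y,z).
\]
If $n(y,z)\ge1$ then equality holds, and $\cS(y,z)$ is the disjoint union of $\cS(\infty,y)$, $\cS(\infty,z)$ and $n(y,z)$ vertical edges.
\item[(3)] If $x\in\Q$ and $0<x<1$, then $d(0,x)<d(\infty,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Q$, the edges in $\cS(\infty,x)$ correspond to the Farey intervals having $x$ in their interior. There are none if $x\in\Z$. Otherwise they form a nested sequence of length $d=d(\infty,x)\ge1$, and the mediant of the last one is $x$. The denominators of the successive mediants satisfy $2=q_1<\dots<q_d=\De(\infty,x)$ and $q_{j+1}\le2q_j$. By invariance, this gives (1).

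Exactly $n(y,z)$ vertical edges separate $y$ and $z$. Any other separating edge belongs to $\cS(\infty,y)\cup\cS(\infty,z)$. If $n(y,z)\ge1$, no closed Farey interval contains both $y$ and $z$, so $\cS(\infty,y)$ and $\cS(\infty,z)$ are disjoint subsets of $\cS(y,z)$. This proves (2).

For $0<x<1$ the same reasoning gives $\cS(0,x)\subset\cS(\infty,x)$. The edge $\{0,1\}$ belongs to the second set only, which proves (3).
\end{proof}

\subsection{Second step}\label{ss:polygons}

\begin{defn}\label{d:polygon}
A \emph{polygon} is a cyclic sequence $P=(v_1,\dots,v_n)$ of slopes, not necessarily distinct, called its vertices. Its \emph{sides} are the ordered pairs $(v_{j-1},v_j)$, $j\in\Z/n\Z$. In a \emph{labelled polygon}, some of the sides $s=(v,v')$ carry a label $(\ga,\de)$, where $\ga$ is a slope, $\de\in\{\pm1\}$ and $v'=\tau_\ga^\de(v)$. The \emph{weight} of such a side is
\[
\om(s)=d(\ga,v)=d(\ga,v').
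\]
A labelled polygon is \emph{tight} if:
\begin{enumerate}
\item[(T1)] for each side $s$ with label $(\ga,\de)$ and each vertex $v$ of $P$, we have $d(\ga,v)\ge\om(s)$;
\item[(T2)] there is no slope $\ga$ such that both $(\ga,1)$ and $(\ga,-1)$ occur as labels.
\end{enumerate}
\end{defn}

We say that a side \emph{crosses} an edge $e$ if $e$ separates its endpoints. Let $s$ be a side with label $(\ga,\de)$ and $\om(s)>0$. In coordinates where $\ga=\infty$, the endpoints of $s$ are non-integers which differ by one. After an integer translation they are
\[
x-1\quad\text{and}\quad x,\qquad\text{with }0<x<1.
\]
We call these coordinates \emph{adapted} to $s$, and we call the edge $\{0,\infty\}$ the \emph{wall} of $s$. It is the only edge with endpoint $\ga$ crossed by $s$. By Lemma~\ref{l:farey}(2), the side $s$ crosses exactly $2\om(s)+1$ edges, and each of them other than the wall separates $\ga$ from an endpoint of $s$.

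\begin{lemma}\label{l:wall}
Let $s$ and $s'$ be sides of a tight polygon, with labels $(\ga,\de)$ and $(\ga',\de')$. If $\om(s)>0$ and $s'$ crosses the wall of $s$, then $(\ga',\de')=(\ga,\de)$.
\end{lemma}

\begin{proof}
Use coordinates adapted to $s$, so that $\ga=\infty$ and the wall of $s$ is $e=\{0,\infty\}$. A labelled side of weight zero has endpoints with $\De\le1$, so it crosses no edge. Hence $\om(s')>0$.

We claim that $e$ is the wall of $s'$. If not, $e$ separates $\ga'$ from an endpoint $w'$ of $s'$. Thus $\ga'$ and $w'$ are nonzero rational numbers of opposite signs. Let $w\in\{x-1,x\}$ be the endpoint of $s$ with the same sign as $\ga'$. Since $0<|w|<1$,
\[
n(\ga',w)\le n(\ga',0)<n(\ga',w').
\]
Condition (T1) for $s$ gives $d(\infty,w)=\om(s)\le d(\infty,w')$. By Lemma~\ref{l:farey}(2),
\begin{align*}
d(\ga',w)&\le d(\infty,\ga')+d(\infty,w)+n(\ga',w)\\
&<d(\infty,\ga')+d(\infty,w')+n(\ga',w')=d(\ga',w')=\om(s').
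\end{align*}
This contradicts (T1) for $s'$, and the claim follows.

Therefore $\ga'$ is an endpoint of $e$. Suppose $\ga'\ne\ga$, so that $\ga'=0$. By (T1) and Lemma~\ref{l:farey}(3),
\[
\om(s')\le d(0,x)<d(\infty,x)=\om(s).
\]
The two sides have the same wall, so we can exchange their roles and get $\om(s)<\om(s')$, a contradiction. Hence $\ga'=\ga$, and $\de'=\de$ by (T2).
\end{proof}

\begin{prop}\label{p:tight}
Let $P$ be a tight polygon, and suppose that the sum of $d(v,v')$ over the unlabelled sides $(v,v')$ is at most $k$. Then at most $k$ labelled sides have positive weight, and each such side $s$ satisfies $2\om(s)+1\le k$. In particular, if all the sides are labelled then all the weights vanish.
\end{prop}

\begin{proof}
Let $s$ be a labelled side of positive weight, let $e$ be its wall, and use coordinates adapted to $s$. By (T1), each vertex $v$ satisfies $d(\infty,v)\ge\om(s)>0$, so $v\notin\{0,\infty\}$. The sides crossing $e$ are therefore the sign changes in a cyclic sequence of nonzero numbers. Half of them go from negative to positive, and half from positive to negative.

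By Lemma~\ref{l:wall}, all the labelled sides crossing $e$ are given by the same translation, so they cross $e$ in the same direction. Hence the number of labelled sides with wall $e$ is at most the number of unlabelled sides crossing $e$. Summing over all walls proves the first assertion. Moreover, at least one unlabelled side $(y,z)$ crosses $e$, and Lemma~\ref{l:farey}(2) gives
\[
k\ge d(y,z)\ge d(\infty,y)+d(\infty,z)+1\ge2\om(s)+1.\qedhere
\]
\end{proof}

\subsection{Last step}\label{ss:normal-last}

Call a factorization \emph{reduced} if no Hurwitz equivalent factorization has two mutually inverse entries.

\begin{lemma}\label{l:reduce}
Each factorization is Hurwitz equivalent to one of the form $(\tau_{c_r},\tau_{c_r}^{-1},\dots,\tau_{c_1},\tau_{c_1}^{-1},F')$, with $r\ge0$ and $F'$ reduced.
\end{lemma}

\begin{proof}
Hurwitz moves can carry an entry, unchanged, to any position, conjugating only the entries it passes. Thus two mutually inverse entries can be made adjacent, in either order. Such a pair can then be moved without changing any entry, because
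\[
(\psi,\phi,\phi^{-1})\sim(\phi,\phi^{-1}\psi\phi,\phi^{-1})\sim(\phi,\phi^{-1},\psi).
\]
The statement follows by induction on the length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normal}]
The factorization $F'$ of Lemma~\ref{l:reduce} has the same product as $F$, and the pairs with $c_j=\la$ can be moved to the right end and included in $F_0$. We may therefore assume that $F$ is reduced and non-empty.

Write $\phi_i=\tau_{\ga_i}^{\de_i}$, $m_i=\phi_i\cdots\phi_1$ and $v_i=m_i(\la)$, with $m_0$ the identity. Since $v_\ell=v_0=\la$, the $v_i$ form a polygon $P$ in which every side $s_i=(v_{i-1},v_i)$ has a label, namely $(\ga_i,\de_i)$. Choose $F$ in its Hurwitz class so that $\sum_i\om(s_i)$ is minimal. We claim that $P$ is tight.

Condition (T2) holds because $F$ is reduced. For (T1) we must show that $d(\ga_i,v_j)\ge\om(s_i)$ for $0\le j\le\ell$. This is clear if $j\in\{i-1,i\}$. If $j>i$, perform the Hurwitz moves
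\[
(\phi_j,\dots,\phi_{i+1},\phi_i)\sim
(\phi_i,\ \phi_i^{-1}\phi_j\phi_i,\dots,\phi_i^{-1}\phi_{i+1}\phi_i).
\]
The sides $s_{i+1},\dots,s_j$ and their labels are replaced by their images under $\phi_i^{-1}$, so they keep their weights. The side $s_i$ is replaced by $(\phi_i^{-1}(v_j),v_j)$ with label $(\ga_i,\de_i)$, which has weight $d(\ga_i,v_j)$. No other side changes, and minimality gives the inequality. If $j<i-1$, use instead
\[
(\phi_i,\phi_{i-1},\dots,\phi_{j+1})\sim
(\phi_i\phi_{i-1}\phi_i^{-1},\dots,\phi_i\phi_{j+1}\phi_i^{-1},\ \phi_i).
\]
This replaces $s_{j+1},\dots,s_{i-1}$ by their images under $\phi_i$, and $s_i$ by $(v_j,\phi_i(v_j))$. We conclude in the same way, and the claim is proved.

By Proposition~\ref{p:tight} all the weights vanish, that is, $\De(\ga_i,v_{i-1})\le1$ for each $i$. Now carry the rightmost entry of $F$ to the first position, the new rightmost entry to the second position, and so on. The result is
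\[
F\sim(\psi_1,\dots,\psi_\ell),\qquad\psi_i=m_{i-1}^{-1}\phi_i\,m_{i-1}.
\]
The entry $\psi_i$ is a twist along $m_{i-1}^{-1}(\ga_i)$, and
\[
\De(m_{i-1}^{-1}(\ga_i),\la)=\De(\ga_i,v_{i-1})\le1.
\]
Finally, carry the entries $\tau_\la^{\pm1}$ to the right end. This conjugates the other entries by powers of $\tau_\la$, which does not affect intersection numbers with $\la$. We have reached the form $(F_1,F_0)$.
\end{proof}

\section{Proof of Theorem~\ref{t:closed}}\label{s:closed}

We use~\cite{GS} as a reference for Kirby calculus and Lefschetz fibrations. For a compact $4$-manifold $V$, let $\widehat V$ be obtained by filling each boundary component $S^3$ with $B^4$, and each boundary component $S^1\x S^2$ with $S^1\x D^3$. Every diffeomorphism of these two $3$-manifolds extends over the filling~\cite{Ce,LaP}, so $\widehat V$ is well defined. A closed manifold with a genus-one decomposition and attaching link $L$ is diffeomorphic to $\widehat X_L$.

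\subsection{Polygons and torus fibrations}\label{ss:fibrations}

Let $P=(v_1,\dots,v_n)$ be a polygon. Choose disjoint arcs $J_1,\dots,J_n\subset\del D^2$ in cyclic order, and let $H_j$ be a solid torus with boundary $T$ and meridian $v_j$. Gluing along the sets $T\x J_j$, define
\[
E(P)=(T\x D^2)\cup\bigcup_{j=1}^n(H_j\x J_j),
\qquad M(P)=\widehat{E(P)}.
\]
The manifold $E(P)$ has one boundary component for each side $(v_{j-1},v_j)$, and the side is a Heegaard diagram of that component. We call $P$ \emph{non-constant} if its vertices are not all equal.

\begin{lemma}\label{l:toric}
Let $P$ be a non-constant polygon.
\begin{enumerate}
\item[(1)] If $v_{j-1}=v_j$, deleting the vertex $v_j$ does not change $M(P)$.
\item[(2)] The group $\pi_1(M(P))$ is finite.
\item[(3)] If $\De(v_{j-1},v_j)\le1$ for all $j$, then $M(P)$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_{j-1}=v_j$, we can fill the corresponding boundary component with the product of $H_j$ and the arc between $J_{j-1}$ and $J_j$. This proves (1). By van Kampen's theorem, $\pi_1(M(P))$ is a quotient of $H_1(T;\Z)/\langle v_1,\dots,v_n\rangle$, which proves (2).

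In (3) we may assume, by (1), that $\De(v_{j-1},v_j)=1$ for all $j$. Then $M(P)$ is closed and simply connected. The action of $T$ on itself by translations extends linearly over each $H_j$, and hence over $E(P)$. On each boundary sphere it is the linear action, up to an automorphism of $T$, so it extends over $M(P)$. By Orlik and Raymond~\cite{OR}, a closed, simply connected $4$-manifold with an effective smooth action of the $2$-torus is standard.
\end{proof}

Now let $L$ be a horizontal link in an arbitrary genus-one splitting $H\cup(T\x[0,1])\cup H'$. Put $J=\{0\}\x[0,1]$ and $J'=\{1\}\x[0,1]$. Then
\[
X_L=(H\x J)\cup Z\cup(H'\x J'),
\]
where $Z$ is $T\x[0,1]^2$ with $2$-handles attached along the curves $\ga_i\x\{(t_i,1)\}$. Because of the framing condition, the projection to $[0,1]^2$ extends to an achiral Lefschetz fibration $f\co Z\to\Om$; see~\cite[Section~8.2]{GS}. Here the disc $\Om$ is the square enlarged by a small half-disc at each point $(t_i,1)$. The $i$-th half-disc contains one critical value, with vanishing cycle $\ga_i$ and sign $\de_i$.

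An \emph{arc system} is a set of $\ell$ disjoint embedded arcs $A_1,\dots,A_\ell\subset\Om$ such that $A_i$ joins the $i$-th critical value to an interior point of $J\cup J'$, and meets $\del\Om$ only there. Let $U_i$ be a thin disc neighborhood of $A_i$, and let $\Om_0$ be the closure of $\Om\setminus\bigcup_iU_i$. This is a disc without critical values, and we trivialize $f$ over it.

The set $\Om_0\cap(J\cup J')$ consists of $\ell+2$ arcs. Over each of them the meridian of $H$ or $H'$ determines a slope. These slopes form a polygon $P$, and the part of $X_L$ lying over $\Om_0$ is $E(P)$. Two sides of $P$ correspond to the ends of $X_L$, and we leave them unlabelled. Each remaining side $(v,v')$ corresponds to an arc $U_i\cap\Om_0$, and $v,v'$ differ by the monodromy around $\del U_i$. Thus, for the appropriate direction of travel around $\del\Om_0$, we have $v'=\tau_\ga^{\de_i}(v)$, where $\ga$ is the vanishing cycle of $f$ over $U_i$ read in our trivialization. We give this side the label $(\ga,\de_i)$.

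\begin{lemma}\label{l:cut}
Let $P$ be the labelled polygon of an arc system. Then $\widehat X_L$ is obtained from $M(P)$ as follows. For each side $(v,v')$ with label $(\ga,\de)$, put $p=\De(\ga,v)$ and:
\begin{itemize}
\item if $p=0$, take the connected sum with $\pm\CP$;
\item if $p=1$, do nothing;
\item if $p\ge2$, fill the corresponding boundary component with $\pm B_{p,q}$, for some $0<q<p$.
\end{itemize}
\end{lemma}

\begin{proof}
The part of $X_L$ over $U_i$ is the product of an interval and a solid torus with meridian $v$, together with one $2$-handle. The handle is attached along the curve $\ga$ on a Heegaard torus of the boundary, with framing $\pm1$ relative to that torus. For $p=0$ this piece is $(S^1\x D^3)\cs\pm\CP$. For $p=1$ the handles cancel and it is $B^4$. For $p\ge2$ it is $\pm B_{p,q}$, by~\cite[Proposition~3.2]{LP1} and its proof. Since the fillings by $B^4$ and $S^1\x D^3$ are unique, the statement follows.
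\end{proof}

\subsection{Surgeries and doubles}\label{ss:doubles}

The handle slide in the second part of the next lemma is the one used in~\cite[Section~2]{LP2}.

\begin{lemma}\label{l:remove}
Let $L$ be a horizontal link in a genus-one splitting.
\begin{enumerate}
\item[(1)] If $\ga_1$ is the meridian of $H$ and $L'=L\setminus L_1$, then $X_L\cong X_{L'}\cs(-\de_1)\CP$.
\item[(2)] If $\ga_{i+1}=\ga_i$ and $\de_{i+1}=-\de_i$, a handle slide turns $L_{i+1}$ into a $0$-framed meridian of $L_i$. Hence $X_L$ is obtained from $X_{L'}$ by surgery on a circle, where $L'=L\setminus(L_i\cup L_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the knot $L_1$ bounds a disc which misses $L'$ and induces the surface framing. In (2), the annulus $\ga_i\x[t_i,t_{i+1}]$ misses $L'$, and its boundary components have framings $1$ and $-1$ relative to it. Subtracting one handle from the other, by a band across the annulus, yields a $0$-framed meridian. Attaching a $2$-handle together with a $0$-framed meridian amounts to surgery on the attaching circle pushed into the interior~\cite[Section~5.2]{GS}.
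\end{proof}

Consider a Kirby diagram made of one dotted unknot and oriented knots $K_1,\dots,K_r$. Suppose $K_j$ has framing $f_j$ and linking number $p_j$ with the dotted unknot. The double of this handlebody is obtained by adding a $0$-framed meridian to each $K_j$, a $3$-handle and a $4$-handle~\cite[Example~4.6.3]{GS}. Slides over the meridians change any crossing among the $K_j$, and change any $f_j$ by an even number. So the double depends only on the elements
\[
z_j=(p_j,f_j)\in\Z\oplus\Z/2\Z,
\]
and we denote it by $D[z_1,\dots,z_r]$.

\begin{lemma}\label{l:doubles}
Suppose that $p=\gcd(p_1,\dots,p_r)\ge1$ and that, if $p$ is even, some $f_j$ is odd. Then $D[z_1,\dots,z_r]\cong D_p\cs N$ with $N$ standard. If $z_j=(p,p-1)$ for all $j$, we can take $N=(r-1)(S^2\x S^2)$.
\end{lemma}

\begin{proof}
The ball $B_{p,1}$ has a diagram as above with $r=1$ and $z_1=(p,p-1)$. A full twist of the $1$-handle changes the framing by $p^2$, so $D[(p,0)]\cong D[(p,1)]$ for odd $p$. It follows that $D_p\cong D[(p,1)]$ for every $p\ge1$. Moreover, for every $p$,
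\begin{equation}\label{e:parity}
D[(p,0)]\cs\CP\cong D[(p,1)]\cs\CP.
\end{equation}
To see this, slide $K_1$ over the $1$-framed unknot, which changes the parity of $f_1$. Then free that unknot by sliding it over the $0$-framed meridian of $K_1$.

Reversing orientations and sliding the $K_j$ over each other, we can replace $z_j$ by $-z_j$, or by $z_j\pm z_i$ with $i\ne j$. By the Euclidean algorithm we reach, after reordering, a tuple
\[
(p,f'_1),\ (0,f'_2),\ \dots,\ (0,f'_r).
\]
Each entry $(0,f'_j)$ splits off a summand, which is $S^2\x S^2$ if $f'_j=0$ and $\CP\cs\CPb$ if $f'_j=1$. This proves the first assertion when $p$ is odd or $f'_1=1$. Otherwise $p$ is even, so the vector $(f_j)$ is nonzero modulo $2$. The operations are invertible, so $f'_j=1$ for some $j\ge2$, and we apply~\eqref{e:parity}. For the last assertion, subtract $z_1$ from the other entries.
\end{proof}

\subsection{Last step}\label{ss:closed-last}

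Consider a $(1,u,\ell,h)$-decomposition of a closed manifold $\widehat X_L$, and let $\al,\be$ be the meridians of $H,H'$. We have $u,h\le1$, and we first arrange that $u=h=1$. Note that if $\De(v,w)=1$, then $\tau_\ga(v)=w$ for one of the two slopes $\ga$ meeting both $v$ and $w$ once.

If $u=0$ then $\De(\al,\be)=1$. Choose such a slope $\ga$ with $\tau_\ga(\be)=\al$, and start from $S^1\x D^3$, with the diagram $(\be,\be)$ on its boundary. A horizontal $2$-handle with twist $\tau_\ga$ cancels the $1$-handle, and gives $B^4$ with the diagram $(\al,\be)$. We then attach the handles of $L$ at higher levels.

If $h=0$, choose such a slope $\ga$ with $\tau_\ga(m_L(\al))=\be$, and add a $2$-handle with twist $\tau_\ga$ above all the others. Its attaching circle is isotopic to the core of $H'$, so it is an unknot in $S^3$. The surgery gives $S^1\x S^2$, so the framing is zero, and a $3$-handle cancels the new handle.

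We may thus assume that $\al=\be=\la$ and $m_L(\la)=\la$. By Theorem~\ref{t:normal} we may also assume that $F_L=(F_2,F_1,F_0)$. By Lemma~\ref{l:remove}(1), the entries of $F_0$ contribute summands $\pm\CP$. The list of Theorem~\ref{t:closed} is closed under such sums, so we may suppose that $F_0$ is empty.

\medskip
\noindent\textbf{Case $F_1\ne\emptyset$:}
let $L'\subset L$ be the sublink with factorization $F_1$. Its monodromy fixes $\la$. Take the arc system for $L'$ in which each critical value is joined to its point $(t_i,1)$ and then, by disjoint segments in the square, to $J$. At the end of each arc, the vanishing cycle is the corresponding curve of $F_1$ and the meridian is $\la$. Hence $p=1$ for each labelled side of the resulting polygon $P$, and the endpoints of such a side have $\De=1$. Each of the two unlabelled sides has equal endpoints. By Lemmas~\ref{l:cut} and~\ref{l:toric}(3), the manifold $\widehat X_{L'}\cong M(P)$ is standard.

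By Lemma~\ref{l:remove}(2), $\widehat X_L$ is obtained from it by surgeries on circles. Surgery on a null-homotopic circle is a connected sum with $S^2\x S^2$ or $\CP\cs\CPb$~\cite[Section~5.2]{GS}. Therefore $\widehat X_L$ is standard.

\medskip
\noindent\textbf{Case $F_1=\emptyset$:}
if $F_2$ is empty too, then $\widehat X_L=S^1\x S^3$. Otherwise, draw the $1$-handle as a dotted unknot, and $T$ as the boundary of its tubular neighborhood, with meridian $\mu$ and Seifert longitude $\la$. Write $c_j=p_j\mu+q_j\la$, where $p_j\ne0$. The surface framing of $c_j$ is congruent to $p_jq_j$ modulo $2$, so Lemma~\ref{l:remove}(2) gives
\begin{equation}\label{e:double}
\widehat X_L\cong D[z_1,\dots,z_r],\qquad z_j=(p_j,\,p_jq_j+1).
\end{equation}
If $p=\gcd(p_1,\dots,p_r)$ is even, all the framings are odd. By Lemma~\ref{l:doubles}, $\widehat X_L\cong D_p\cs N$ with $N$ standard.

\medskip
This shows that each closed manifold of genus one is on the list. Conversely, by~\eqref{e:double} and Lemma~\ref{l:doubles}, a factorization made of $c+1$ pairs $(\tau_\ga,\tau_\ga^{-1})$ with $\ga=p\mu+\la$ gives $D_p\cs c(S^2\x S^2)$, for any $c\ge0$. The empty factorization gives $S^1\x S^3$. Appending entries $\tau_\la^{\pm1}$ on the right, we obtain the whole list.

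It remains to prove the last sentence of the theorem. A closed manifold without $3$-handles is simply connected, and the simply connected manifolds on the list are standard. For the converse, use the splitting of $S^3$ with diagram $(\al,\be)$. Twists along $\al$ give $(1,0,\ell,0)$-decompositions of $a\CP\cs b\CPb$. If $\ga$ meets both $\al$ and $\be$ once, its surface framing is $\pm1$. Then $c$ pairs $(\tau_\ga,\tau_\ga^{-1})$ give a $(1,0,2c,0)$-decomposition with even framings. The resulting manifold is standard and has an even form of rank $2c$, so it is $c(S^2\x S^2)$. Theorem~\ref{t:closed} is proved.\qed

\section{Proof of Theorem~\ref{t:boundary}}\label{s:boundary}

We first prove a finiteness statement for the manifolds $M(P)$, and then we combine it with Proposition~\ref{p:tight}.

\subsection{First step}\label{ss:finite}

Call a family of compact, connected, oriented $4$-manifolds \emph{essentially finite} if there is a finite set of manifolds $W$ such that each member is diffeomorphic to some $W\cs N$ with $N$ standard. The mirror of a standard manifold is standard, so orientations can be ignored when checking this property. A \emph{circle sum} of two $4$-manifolds is obtained by removing an open tubular neighborhood of a circle from the interior of each, and identifying the new boundary components. A circle sum with $S^4$ is a surgery on a circle. A circle sum with a standard manifold $N$ is a surgery on a circle followed by a connected sum with $N$, because each circle in $N$ is isotopic into a ball.

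\begin{lemma}\label{l:operations}
Let $\cF$ and $\cF'$ be essentially finite families of manifolds with finite fundamental groups. Each of the following operations produces an essentially finite family:
\begin{enumerate}
\item[(1)] removing a ball, or a neighborhood of a circle, from a member of $\cF$;
\item[(2)] taking a connected sum or a circle sum of a member of $\cF$ and a member of $\cF'$;
\item[(3)] filling some lens space boundary components of a member of $\cF$ with manifolds from a fixed finite set;
\item[(4)] applying to a member of $\cF$ any finite sequence of surgeries on circles and connected sums with standard manifolds.
\end{enumerate}
\end{lemma}

\begin{proof}
Homotopic circles in a $4$-manifold are isotopic. Hence, if $\pi_1(W)$ is finite, each circle in $W\cs N$ is isotopic to one of a fixed finite set of circles in $W$. The mapping class groups of $S^1\x S^2$ and of lens spaces are finite~\cite{Gl,Bo}. These facts give (1), (2) and (3).

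In (4), a surgery on a null-homotopic circle is a connected sum with a standard manifold. Any other surgery strictly decreases the order of the fundamental group. These orders are bounded on $\cF$, so the number of surgeries of the second kind is bounded, and we apply (2) a bounded number of times.
\end{proof}

For a polygon $P=(v_1,\dots,v_n)$, put $d(P)=\sum_jd(v_{j-1},v_j)$.

\begin{prop}\label{p:finite}
For each integer $K\ge0$, the manifolds $M(P)$ with $P$ non-constant and $d(P)\le K$ form an essentially finite family.
\end{prop}

\begin{proof}
We use induction on $K$. The case $K=0$ is Lemma~\ref{l:toric}(3), so we assume $0<d(P)\le K$.

Suppose that $a\ne b$ are indices with $\De(v_a,v_b)\le1$. We can then \emph{split} $P$ into the polygons
\[
P'=(v_a,v_{a+1},\dots,v_b)\quad\text{and}\quad P''=(v_b,v_{b+1},\dots,v_a),
\]
which satisfy $d(P')+d(P'')=d(P)$. The part of $E(P)$ over a chord from $J_a$ to $J_b$ is $S^3$ or $S^1\x S^2$, and it divides $E(P)$ into $E(P')$ and $E(P'')$. Hence $M(P)$ is a connected sum or a circle sum of $M(P')$ and $M(P'')$. By induction and Lemmas~\ref{l:toric}(2) and~\ref{l:operations}(2), the polygons having a splitting with $d(P')>0$ and $d(P'')>0$ give an essentially finite family. From now on we assume that $P$ has no such splitting.

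Call a side $(v,v')$ \emph{long} if $d(v,v')>0$. The geodesic joining its endpoints then passes through $d(v,v')+1$ Farey triangles. Let $\cT$ be the set of triangles arising in this way from all the long sides, so that $|\cT|\le2K$.

We claim that $\cT$ is connected in the dual tree of the tessellation. Otherwise there is an edge $e$ which has members of $\cT$ on both sides and borders a triangle not in $\cT$. No side of $P$ crosses $e$, and there are two long sides lying in opposite closed half-planes bounded by $e$. Each of the two portions of $P$ between these sides must then contain a vertex which is an endpoint of $e$. Splitting $P$ at these two vertices gives $d(P')>0$ and $d(P'')>0$, against our assumption.

Therefore the union of $\cT$ is a convex ideal polygon $R$ made of at most $2K$ triangles. Up to the action of $SL_2(\Z)$, which does not change $M(P)$, there are finitely many possibilities for $R$. The endpoints of the long sides are vertices of $R$.

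Deleting the long sides divides $P$ into at most $K$ sequences of vertices, which we call \emph{runs}. We shorten the runs in two ways. First, we delete consecutive repetitions, using Lemma~\ref{l:toric}(1). Second, suppose that a run without consecutive repetitions contains $v_a,\dots,v_b$, with $b-a\ge2$ and $\De(v_a,v_b)\le1$. In the corresponding splitting, $M(P')$ is standard by Lemma~\ref{l:toric}(3), and we replace $P$ by $P''$. Neither operation affects the long sides. By Lemma~\ref{l:operations}(4), it suffices to show that only finitely many polygons, up to $SL_2(\Z)$, can remain when no further shortening is possible.

In such a polygon, the vertices of each run are distinct, and non-consecutive vertices of a run have $\De\ge2$. Suppose that some $v_c$ is not a vertex of $R$. Then it lies in the open arc cut off from $R$ by an edge $e\subset\del R$. Its run starts and ends at vertices of $R$, and no side of the run crosses $e$. So the run contains endpoints $v_a$ and $v_b$ of $e$ with $a<c<b$. This is impossible, since $\De(v_a,v_b)\le1$. Thus each of the at most $K$ runs consists of distinct vertices of $R$, which leaves finitely many possibilities.
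\end{proof}

\subsection{Last step}\label{ss:boundary-last}

\begin{lemma}\label{l:arcs}
Let $L$ be a horizontal link in a genus-one splitting, with $F_L$ reduced. Then the labelled polygon of some arc system is tight.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{ss:fibrations}. The weight of the side associated with $A_i$ is the value of $d$ on the vanishing cycle and the meridian, both read in the fiber over the endpoint of $A_i$. It does not depend on the other arcs. Choose an arc system of minimal total weight.

Let $(\ga,\de)$ be the label associated with $A_i$, and let $v$ be any vertex. Replace $A_i$ by an arc which runs inside $U_i$ from the critical value to $U_i\cap\Om_0$, and then inside $\Om_0$ to the boundary arc corresponding to $v$. This gives a new arc system, in which the new arc has weight $d(\ga,v)$. By minimality, (T1) holds.

In the same way we can join all the critical values to the corner $(0,0)\in\Om_0$, by paths meeting only there. The vanishing cycles along these paths are the curves of the labels. Any two such systems of paths give Hurwitz equivalent factorizations~\cite[Section~8.2]{GS}. Hence the twists given by the labels, suitably ordered and up to a simultaneous conjugation, form a factorization Hurwitz equivalent to $F_L$. Since $F_L$ is reduced, (T2) holds.
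\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boundary}]
Let $X\co Y_-\to Y_+$ have a $(1,u,\ell,h)$-decomposition with attaching link $L$. The ends of $X_L$ have Heegaard genus at most one. So either $u=0$, or $u=1$ and $Y_-=S^3$, and similarly for $h$ and $Y_+$. In particular $\widehat X=\widehat X_L$.

By Lemmas~\ref{l:reduce} and~\ref{l:remove}(2), $\widehat X$ is obtained by surgeries on circles from some $\widehat X_{L'}$, where $F_{L'}$ is reduced and $X_{L'}$ has the same ends as $X_L$. One of these ends is a lens space, and $X_{L'}$ is built on it with $2$-handles only. Hence $\pi_1(\widehat X_{L'})$ is finite.

Let $P$ be a tight polygon for $L'$, as in Lemma~\ref{l:arcs}. Its two unlabelled sides are Heegaard diagrams of the ends of $X_{L'}$, so $P$ is non-constant. Let $k$ be the sum of the orders of the torsion subgroups of $H_1(Y_-;\Z)$ and $H_1(Y_+;\Z)$. By Lemma~\ref{l:farey}(1), the unlabelled sides contribute at most $k$ to $d(P)$. A labelled side $s$ contributes $0$ if $\om(s)=0$, and $2\om(s)+1$ otherwise. Proposition~\ref{p:tight} and Lemma~\ref{l:farey}(1) now give
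\[
d(P)\le k+k^2\qquad\text{and}\qquad\De(\ga,v)\le2^k
\]
for each side $(v,v')$ with label $(\ga,\de)$. These bounds depend only on $Y_\pm$.

By Proposition~\ref{p:finite}, as $X$ varies the manifolds $M(P)$ form an essentially finite family. By Lemma~\ref{l:cut}, $\widehat X_{L'}$ is obtained from $M(P)$ by connected sums with $\pm\CP$ and by fillings with balls $\pm B_{p,q}$, where $p\le2^k$. Parts (3) and (4) of Lemma~\ref{l:operations} show that the manifolds $\widehat X_{L'}$, and then the manifolds $\widehat X$, form essentially finite families with finite fundamental groups. Finally, $X$ is either $\widehat X$ itself, or the complement in $\widehat X$ of a ball or of a neighborhood of a circle. We conclude by Lemma~\ref{l:operations}(1), since a manifold with two boundary components can be viewed as an oriented cobordism in only finitely many ways.
\end{proof}

\end{document}
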